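# Efficient and stable phase retrieval at the injectivity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every ε > 0 and all large d, we construct a frame of at most (4+ε)d vectors in ℂ^d and a polynomial-time decoder that recovers every signal from its intensities under arbitrary noise. The error is linear in the noise, with a constant independent of d. The factor 4 is optimal even for noiseless recovery with unlimited computation. This frame is random. We also give, for every d ≥ 2, an explicit frame of 4d−4 vectors and a cubic-time decoder with error constant 2^{30d}. Bodmann and Hammen needed 6d−3 vectors, very small noise, and a constant exp(Θ(d³ log d)).

## 1. Introduction

Let $f_1,\dots,f_N\in\mathbb C^d$. We wish to recover $x\in\mathbb C^d$ from
$$y_j=|f_j^*x|^2+\xi_j,\qquad 1\le j\le N,$$
where $\xi\in\mathbb R^N$ is unknown noise. The error is measured by $\rho(z,x)=\min_{|\lambda|=1}\|z-\lambda x\|$. We require *uniform* recovery: one frame must work for all signals and all noise vectors.

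### Previous results

Injectivity modulo phase requires $N\ge4d-O(\log d)$, by Heinosaari, Mazzarella and Wolf [HMW]. It holds for $4d-4$ generic vectors [CEHV] and for certain explicit frames of that size [BH1, FMNW]. These injectivity theorems give no quantitative error bounds.

The table compares polynomial-time uniform guarantees of the form $\rho(\hat x,x)\le C\|\xi\|_\infty/\|x\|$. As in [BH2], the frame vectors are scaled to have norm $O(\sqrt d)$.

| Result | $N$ | Frame | $C$ |
|---|---|---|---|
| Bodmann–Hammen [BH2] | $6d-3$ | explicit | $\exp((3+o(1))d^3\log d)$ |
| Kech [K] | $5d-6$ | explicit | not estimated |
| Candès–Li [CL] | $C_0d$, with $C_0$ sufficiently large | random | $O(1)$ |
| **Theorem 1** | $(4+\varepsilon)d$ | random | $O_\varepsilon(1)$ |
| **Theorem 2** | $4d-4$ | explicit | $2^{30d}$ |

The theorem of [BH2] also assumes $\|\xi\|_\infty\le\exp(-(3+o(1))d^2\log d)\|x\|^2$. To our knowledge, Kech's $5d-6$ is the smallest previous count for efficient, stable, uniform recovery. Efficient schemes with about four measurements per unknown appear in [PYB, PYLR], but their guarantees do not cover all signals simultaneously.

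### New results

Running times count real arithmetic operations, comparisons and square roots. A singular value decomposition is charged its usual cubic cost, and each of our decoders uses only one.

**Theorem 1.** *Let $0<\varepsilon\le1$, $k=\lceil8/\varepsilon\rceil$ and $d\ge200k^3$. Section 2 gives a random construction of $N\le(4+\varepsilon)d$ unit vectors in $\mathbb C^d$ for which the following holds with probability at least $1-8e^{-40k^2}$.*

*Simultaneously for all $x\in\mathbb C^d$, $\xi\in\mathbb R^N$ and $\delta\in(0,1)$, the deterministic decoder of Section 4, given $y$ and $\delta$, returns $\hat x$ with*
$$\rho(\hat x,x)\,\max\{\|x\|,\rho(\hat x,x)\}\le K\|\xi\|_1+\delta\|x\|^2,\qquad K=e^{34000k^2}.\tag{1}$$
*It takes $O(d^3)+e^{O(k^4)}d^2\log(2/\delta)$ operations.*

Here $\delta$ is the numerical tolerance of an iteration. The decoder does not need to know the noise level. If the vectors are rescaled to norm $\sqrt d$, then (1) and $N\le5d$ give
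$$\rho(\hat x,x)\le5K\frac{\|\xi\|_\infty}{\|x\|}+\delta\|x\|.$$

By [HMW], the factor 4 cannot be lowered. The noise term in (1) is also optimal up to the value of $K$. Indeed, for any $N\le5d$ unit vectors, some unit $x$ has $\sum_j|f_j^*x|^2\le5$. For $0<s\le1$, the signals $x$ and $(1+s)x$ are at distance $s$, and their data differ by at most $15s$ in $\ell_1$.

Taking $k\sim(\log d)^{1/5}$ gives $N=4d+o(d)$ and $K=d^{o(1)}$, still in polynomial time.

The second theorem improves the main theorem of [BH2] within its own deterministic setting. It has fewer vectors, a smaller order of error, and no restriction on the noise.

**Theorem 2.** *For every $d\ge2$ there are $4d-4$ explicit vectors in $\mathbb C^d$, with norms in $[1,\sqrt d]$, and a decoder using $O(d^3)$ operations, such that for all $x\neq0$ and all $\xi$,*
$$\rho(\hat x,x)\le2^{30d}\,\frac{\|\xi\|_\infty}{\|x\|}.$$

In Section 6 we show that every decoder for the frame of [BH2] has an exponentially large error constant. A different frame is therefore necessary for Theorem 1.

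Our numerical constants are not optimized and are not practical. We do not obtain an explicit frame with the guarantee of Theorem 1.

### Method

For Theorem 1, we embed $\mathbb C^d$ as a random subspace of a slightly larger space and cut the coordinates into blocks of constant size. Slightly more than two intensities per coordinate confine each block to a low-dimensional subspace, which we find by exhaustive search. The linear constraints of the embedding then confine the *whole* signal, approximately, to a subspace of constant dimension. About $2d$ further dense measurements identify the signal in that subspace. Lemma 4 shows that the block measurements count almost fully towards stable injectivity, and this keeps the total near $4d$.

Reduction to a constant-dimensional subspace is an idea from linear-algebraic list decoding and subspace designs [GW, GX, GK]. The final refinement is Polyak's subgradient method, used for phase retrieval in [DDP]. Theorem 2 uses the two-line geometry of [J, BH1, K] and a kernel computation in the spirit of [BH2].

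## 2. The frame of Theorem 1

We write $\|\cdot\|$ for the Euclidean and operator norms, and $|w|^2$ for the vector of squared moduli of $w$. A $\mathcal{CN}(0,s)$ variable is a circular complex Gaussian with mean square $s$.

Set
$$\ell=4k,\qquad b=40k^2,\qquad m=(2+1/k)b,\qquad n=\Big\lceil\frac d{(1-1/k)b}\Big\rceil,\qquad D=nb,$$
$$\alpha=e^{-350k},\qquad\theta=\alpha^3,\qquad\tau=\theta^{8\ell},\qquad\gamma=\frac1{1400k}.$$
Draw three independent matrices with independent entries:

- $G\in\mathbb C^{m\times b}$, with entries $\mathcal{CN}(0,1/b)$;
- $B\in\mathbb C^{nm\times D}$, with entries $\mathcal{CN}(0,1/D)$;
- $H\in\mathbb C^{(D/k)\times D}$, with entries $\mathcal{CN}(0,1/D)$.

Since $\dim\ker H\ge(1-1/k)D\ge d$, we may choose a linear isometry $E:\mathbb C^d\to\mathbb C^D$ with $HE=0$. Put
$$A=\begin{pmatrix}I_n\otimes G\\B\end{pmatrix}.$$
The upper half of $A$ applies $G$ to each block of $c=(c_1,\dots,c_n)\in(\mathbb C^b)^n$. The functionals $f_j^*$ are the nonzero rows of $AE$, normalized to unit length. Their number is at most
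$$2nm=(4+2/k)D\le\Big(4+\frac6{k-1}\Big)d+5b\le(4+8/k)d\le(4+\varepsilon)d.$$

We use four standard facts.

**(F1)** For $0<s\le1$, the unit ball and unit sphere of a complex $q$-dimensional normed space each contain an $s$-net of size at most $(3/s)^{2q}$.

**(F2)** If $p\le3q$, a $p\times q$ matrix with independent $\mathcal{CN}(0,1/q)$ entries has norm at most 5, except with probability $e^{-q}$. Indeed, the real Gaussian bound [DS], applied to the real and imaginary parts, bounds the expected norm by $\sqrt2(\sqrt3+1)<4$. Gaussian concentration gives the rest.

**(F3)** A sum of $q$ independent standard exponential variables is at most $s$ with probability at most $s^q/q!\le(es/q)^q$.

**(F4)** For every matrix $M$, Cauchy–Schwarz gives
$$\big\||Mu|^2-|Mv|^2\big\|_1\le\|M\|^2\|u-v\|(\|u\|+\|v\|).$$

## 3. Properties of the random matrices

**Lemma 3.** *With probability at least $1-2e^{-b}-2e^{-D}$,*
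$$\|G\|,\|B\|,\|H\|\le5,\qquad\|Gu\|\ge\|u\|/400\quad\text{for all }u.\tag{2}$$
*In particular, $\|A\|^2\le50$.*

*Proof.* The upper bounds follow from (F2). Let $\sigma=1/400$. For a fixed unit vector $u$, (F3) gives
$$\Pr(\|Gu\|\le6\sigma)\le(36e\sigma^2b/m)^m\le(72\sigma^2)^{2b}.$$
A union bound over a $\sigma$-net of the sphere has total probability at most $(216\sigma)^{2b}\le e^{-b}$. Outside this event, $\|G\|\le5$ implies $\|Gu\|\ge6\sigma-5\sigma$ on the whole sphere. ∎

In the next three lemmas, "except with probability $p$" means that the probability that (2) holds and the conclusion fails is at most $p$.

### Stable injectivity

**Lemma 4.** *Except with probability $e^{-b}+e^{-D}$, all $z,c\in\mathbb C^D$ satisfy*
$$\big\||Az|^2-|Ac|^2\big\|_1\ge\alpha\,\rho(z,c)\max\{\|c\|,\rho(z,c)\}.\tag{3}$$

*Proof.* We bound a Gaussian integral that measures how many pairs are nearly indistinguishable. We then show that a single bad pair would make this integral too large.

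Let $X(u,v)=(uv^*+vu^*)/2$. For a matrix $M$ with rows $a_j^*$, put
$$L_M(u,v)=\sum_j|a_j^*X(u,v)a_j|\le\|M\|^2\|u\|\|v\|.$$
The two possibly nonzero eigenvalues of $2X(u,v)$ are
$$\operatorname{Re}(u^*v)\pm\sqrt{\|u\|^2\|v\|^2-(\operatorname{Im}u^*v)^2}.$$
Hence
$$\|X(u,v)\|\ge\tfrac12\|u\|\operatorname{dist}(v,i\mathbb Ru).\tag{4}$$

Let $X\ne0$ be Hermitian and $g\sim\mathcal{CN}(0,I)$. Then $g^*Xg$ is a linear combination of independent standard exponentials, with the eigenvalues of $X$ as coefficients. Its density is therefore at most $1/\|X\|$, and
$$\mathbb E\exp(-|g^*Xg|/\alpha)\le\min\{1,2\alpha/\|X\|\}.\tag{5}$$

*One block.* For independent $u,v\sim\mathcal{CN}(0,I_b/b)$, define
$$\varphi(G)=\mathbb E_{u,v}\exp\big(-bL_G(u,v)/\alpha\big).$$
The variables $b\|u\|^2$ and $b\operatorname{dist}(v,i\mathbb Ru)^2$ are independent Gamma variables of shapes $b$ and $b-\frac12$. By (4), (5) and $m\ge2b-2$,
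$$\begin{aligned}
\mathbb E_G\varphi(G)&\le(4\alpha)^{2b-2}\,\mathbb E\big(\|u\|\operatorname{dist}(v,i\mathbb Ru)\big)^{-(2b-2)}\\
&=(4\alpha)^{2b-2}\frac{b^{2b-2}\,\Gamma(1/2)}{\Gamma(b)\Gamma(b-1/2)}\le(32e^2)^b\alpha^{2b-2}.
\end{aligned}$$
The last step uses $\Gamma(b-\frac12)/\Gamma(\frac12)\ge(b-1)!/2^{b-1}$ and $b^{b-1}/(b-1)!\le e^b$. By Markov's inequality, outside an event of probability $e^{-b}$,
$$\varphi(G)\le700^b\alpha^{2b-2}.$$
Fix such a $G$.

*All measurements.* For independent $u,v\sim\mathcal{CN}(0,I_D/D)$, define
$$Z=\mathbb E_{u,v}\Big[\mathbf 1_{\{\|X(u,v)\|\ge1/4\}}\exp\big(-DL_A(u,v)/\alpha\big)\Big].$$
We have
$$DL_A(u,v)=\sum_{i=1}^nb\,L_G(\sqrt n\,u_i,\sqrt n\,v_i)+DL_B(u,v).$$
Average over $B$ using (5), then drop the indicator and use independence of the blocks. This gives $\mathbb E_BZ\le(8\alpha)^{nm}\varphi(G)^n$. Also,
$$nm+(2b-2)n\ge\Big(4+\frac1{2k}\Big)D.$$
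Thus, outside a further event of probability $e^{-D}$,
$$Z\le(e\cdot8^3\cdot700)^D\alpha^{4D+D/(2k)}\le e^{14D-175D}\alpha^{4D}=e^{-161D}\alpha^{4D}.\tag{6}$$

*Excluding a bad pair.* Suppose that $u_0,v_0$ are unit vectors with $u_0^*v_0\in\mathbb R$ and $L_A(u_0,v_0)\le\alpha$. By (4), $\|X(u_0,v_0)\|\ge1/2$. Whenever $\|u-u_0\|,\|v-v_0\|\le\alpha$, real bilinearity of $X$ gives
$$\|X(u,v)\|\ge\tfrac12-3\alpha\ge\tfrac14,\qquad L_A(u,v)\le\alpha+50\cdot3\alpha=151\alpha.$$
Each of these two balls has Gaussian measure at least
$$(D/\pi)^De^{-4D}\cdot\frac{\pi^D\alpha^{2D}}{D!}\ge e^{-4D}\alpha^{2D}.$$
Hence $Z\ge e^{-159D}\alpha^{4D}$, contradicting (6). It follows that $L_A(u,v)\ge\alpha\|u\|\|v\|$ whenever $u^*v$ is real.

Finally, given $z,c$, rotate $c$ so that $z^*c\ge0$, and take $u=z+c$, $v=z-c$. Then $u^*v$ is real and $X(u,v)=zz^*-cc^*$. Moreover, $\|v\|=\rho(z,c)$ and $\|u\|\ge\max\{\|c\|,\|v\|\}$. This proves (3). ∎

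### The candidates for one block lie near a small subspace

**Lemma 5.** *Except with probability $e^{-b}$, there are no vectors $z_1,\dots,z_\ell$ in the unit ball of $\mathbb C^b$ such that, for every $j$,*
$$\operatorname{dist}\big(z_j,\operatorname{span}(z_1,\dots,z_{j-1})\big)\ge\theta,\qquad\big\||Gz_j|^2-|Gz_1|^2\big\|_1\le\tau.$$

*Proof.* Suppose such vectors exist. Replace each $z_j$ by a nearest point $w_j$ in a fixed $\tau$-net of the unit ball. Put
$$h_j=\operatorname{dist}\big(w_j,\operatorname{span}(w_1,\dots,w_{j-1})\big).$$
Multilinearity of the exterior product gives
$$\prod_{j=1}^\ell h_j=\|w_1\wedge\dots\wedge w_\ell\|\ge\theta^\ell-\ell\tau\ge\theta^\ell/2,\tag{7}$$
and (F4) gives
$$\big\||Gw_j|^2-|Gw_1|^2\big\|_1\le101\tau\qquad(2\le j\le\ell).\tag{8}$$

Now fix a tuple of net points satisfying (7). Conditionally on $Gw_1,\dots,Gw_{j-1}$, the entries of $\sqrt b\,Gw_j$ are independent complex Gaussians with variance $h_j^2$ and some means. Each has planar density at most $1/(\pi h_j^2)$, so its squared modulus has density at most $h_j^{-2}$.

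An $\ell_1$ ball of radius $r$ in $\mathbb R^m$ has volume $(2r)^m/m!$. The $j$-th inequality in (8) therefore has conditional probability at most
$$h_j^{-2m}\frac{(202\tau b)^m}{m!}\le h_j^{-2m}(275\tau)^m.$$
Multiply over $j\ge2$, use (7) and $h_1\le1$, and sum over tuples. The failure probability is at most
$$(3/\tau)^{2b\ell}(275\tau)^{m(\ell-1)}(2\theta^{-\ell})^{2m}\le\tau^{m(\ell-1)-2b\ell}\big(9\cdot275^3\theta^{-6}\big)^{b\ell}.$$
Since $m(\ell-1)-2b\ell=(2-1/k)b\ge b$ and $9\cdot275^3\le\theta^{-1}$, this is at most $(\tau\theta^{-7\ell})^b=\theta^{\ell b}\le e^{-b}$. ∎

### The linear constraints leave a constant dimension

**Lemma 6.** *Except with probability $e^{-D}$, the following holds for every $W=W_1\oplus\dots\oplus W_n$ with $W_i\subset\mathbb C^b$ and $\dim W_i\le\ell$. Every subspace of $W$ on which $\|Hw\|\le\gamma\|w\|$ has dimension less than $b$.*

*Proof.* If the conclusion fails, some isometry $Y\in\mathbb C^{D\times b}$ has range in such a $W$ and satisfies $\|HY\|\le\gamma$. Let $Q$ be block diagonal, with $i$-th block the $b\times\ell$ matrix formed by an orthonormal basis of $W_i$ padded with zero columns. Then $Y=QV$, where $V=Q^*Y\in\mathbb C^{n\ell\times b}$.

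Each of $Q$ and $V$ lies in the operator-norm unit ball of a fixed complex space of dimension $D\ell$. Approximate them by points $Q',V'$ of fixed $\gamma$-nets, and put $Y'=Q'V'$. The number of possible $Y'$ is at most
$$(3/\gamma)^{4D\ell}\le\gamma^{-32kD}.$$
Since $\|Y'-Y\|\le2\gamma$, the least singular value of $Y'$ is at least $1/2$, and $\|HY'\|\le11\gamma$. So $H$ has norm at most $22\gamma$ on the $b$-dimensional range of $Y'$.

For a fixed $b$-dimensional subspace, $D$ times the squared Frobenius norm of the restriction of $H$ is a sum of $Db/k=40kD$ independent standard exponentials. By (F3), this sum is at most $484\gamma^2bD$ with probability at most
$$(484ek\gamma^2)^{40kD}\le\gamma^{40kD}.$$
The union bound gives $\gamma^{8kD}\le e^{-D}$. ∎

The conclusions of Lemmas 3–6 hold together with probability at least $1-4e^{-b}-4e^{-D}\ge1-8e^{-b}$. We assume them from now on. The rest of the proof is deterministic.

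## 4. The decoder and the proof of Theorem 1

Put $c=Ex$. Multiply each observed intensity by the squared norm of the corresponding row of $AE$, which is at most 50. Insert zeros for any zero rows. In this section, $y$ denotes the rescaled data. Define
$$F(z)=\big\||Az|^2-y\big\|_1,\qquad\eta=F(c)\le50\|\xi\|_1.$$
By (3), every $z$ satisfies
$$\alpha\,\rho(z,c)\max\{\|c\|,\rho(z,c)\}\le F(z)+\eta.\tag{9}$$

Let $y^{(i)}\in\mathbb R^m$ be the part of $y$ corresponding to $Gc_i$. Fix a $(\tau/200)$-net $\mathcal N$ contained in the unit ball of $\mathbb C^b$. A coordinate grid gives one of size $\exp(O(b\log(b/\tau)))=e^{O(k^4)}$.

### The algorithm

**Step 1: decode each block to a subspace.** For each $i$, put $R_i=800\sqrt{\|y^{(i)}\|_1}$ and start with $W_i=\{0\}$. If $R_i>0$, scan the set
$$S_i=\Big\{z\in\mathcal N:\big\||Gz|^2-y^{(i)}/R_i^2\big\|_1\le\tau/2\Big\}.$$
Whenever a scanned vector $z$ is at distance at least $\theta$ from the current $W_i$, replace $W_i$ by $W_i+\mathbb Cz$. Finally, put $W=\bigoplus_iW_i$.

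**Step 2: impose the linear constraints.** Let $U\subset W$ be spanned by the right singular vectors of $H|_W$ with singular value at most $\gamma$, including its kernel.

**Step 3: search.** Put $R=800\sqrt{\sum_i\|y^{(i)}\|_1}$. Let $z_0$ minimize $F$ over a grid that is a $\theta R$-net of the ball of radius $R$ in $U$.

**Step 4: refine.** Let $T=\lceil5\cdot10^5\alpha^{-2}\log(1/\delta)\rceil$. For $0\le t<T$, compute
$$g_t=2A^*\operatorname{diag}\big(\operatorname{sign}(|Az_t|^2-y)\big)Az_t,\qquad z_{t+1}=z_t-\frac{F(z_t)}{2\|g_t\|^2}g_t.$$
If $g_t=0$, set $z_{t+1}=z_t$. Let $\hat z$ minimize $F$ over $\{0,z_0,\dots,z_T\}$, and output $\hat x=E^*\hat z$.

### Running time

The intensity vectors of any two elements of $S_i$ differ by at most $\tau$ in $\ell_1$. Lemma 5 thus gives $\dim W_i<\ell$, and Lemma 6 gives $\dim U<b$. Both bounds hold for every input.

One evaluation of $F$ or $g_t$ costs $O(d^2)$. The four steps therefore cost, respectively,
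$$e^{O(k^4)}d,\qquad O(d^3),\qquad e^{O(k^4)}d^2,\qquad e^{O(k)}d^2\log(2/\delta).$$

### Error analysis

We prove that
$$F(\hat z)\le\frac{51\eta}{\theta^2\tau}+\alpha\delta\|c\|^2.\tag{10}$$
If $\eta\ge\theta^2\tau\|c\|^2$, this follows from $F(0)\le50\|c\|^2+\eta$. So assume that
$$\eta<\theta^2\tau\|c\|^2.\tag{11}$$

We will use the following consequence of (2). If $M$ is $G$ or $I_n\otimes G$, then
$$\big\|w-|Mu|^2\big\|_1\le\tau\|u\|^2\quad\Longrightarrow\quad\|u\|\le800\sqrt{\|w\|_1}\le5000\|u\|.\tag{12}$$

*Step 1.* Put $\eta_i=\||Gc_i|^2-y^{(i)}\|_1$. We claim that
$$\operatorname{dist}(c_i,W_i)^2\le10^8\theta^2\|c_i\|^2+4\eta_i/\tau.\tag{13}$$
This is immediate if $\eta_i\ge\tau\|c_i\|^2/4$.

Otherwise, (12) shows that $R_i>0$ and that $c_i/R_i$ lies in the unit ball. Let $z$ be a nearest point of $\mathcal N$ to $c_i/R_i$. By (F4),
$$\big\||Gz|^2-y^{(i)}/R_i^2\big\|_1\le50\cdot\frac\tau{200}+\frac{\eta_i}{R_i^2}\le\frac\tau2.$$
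Thus $z\in S_i$, and so $z$ is within $\theta$ of the final $W_i$. Consequently,
$$\operatorname{dist}(c_i,W_i)\le R_i(\theta+\tau/200)\le10^4\theta\|c_i\|.$$
This proves (13). Summing over $i$ and using (11), we get $\operatorname{dist}(c,W)\le2\cdot10^4\theta\|c\|$.

*Step 2.* Let $w$ be the orthogonal projection of $c$ onto $W$. Since $Hc=0$, we have $\|Hw\|\le5\operatorname{dist}(c,W)$. The definition of $U$ gives $\operatorname{dist}(w,U)\le\|Hw\|/\gamma$. Hence
$$\operatorname{dist}(c,U)\le(1+5/\gamma)\operatorname{dist}(c,W)\le1.7\cdot10^8k\theta\|c\|.$$

*Step 3.* By (11) and (12), $\|c\|\le R\le5000\|c\|$. The grid therefore contains a point $z$ with
$$\|z-c\|\le2\cdot10^8k\theta\|c\|\le10^{-6}\alpha^2\|c\|.$$
By (F4), $F(z_0)\le F(z)\le\eta+150\cdot10^{-6}\alpha^2\|c\|^2$. Now (9) and (11) give
$$\rho(z_0,c)\le\alpha\|c\|/1000.\tag{14}$$

*Step 4.* If some iterate has $F(z_t)\le4\eta$, then (10) holds. Assume instead that $F(z_t)>4\eta$ for all $t$.

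Suppose that $\rho(z_t,c)\le\alpha\|c\|/1000$. Rotate $c$ so that $h=z_t-c$ has norm $\rho(z_t,c)$. By (9),
$$\alpha\|c\|\|h\|\le\tfrac54F(z_t),\qquad\text{and hence}\qquad50\|h\|^2\le\tfrac1{16}F(z_t).\tag{15}$$
Let $s_j$ be the signs used in $g_t$. Expanding $c=z_t-h$ gives
$$\eta\ge\sum_js_j\big(|(Ac)_j|^2-y_j\big)=F(z_t)-\operatorname{Re}(g_t^*h)+\sum_js_j|(Ah)_j|^2.$$
It follows that
$$\operatorname{Re}(g_t^*h)\ge F(z_t)-\eta-50\|h\|^2\ge\tfrac12F(z_t)>0.$$
In particular $g_t\neq0$. Also $\|g_t\|\le100\|z_t\|\le200\|c\|$. Using (15) again,
$$\rho(z_{t+1},c)^2\le\|h\|^2-\frac{F(z_t)^2}{4\|g_t\|^2}\le\Big(1-\frac{\alpha^2}{250000}\Big)\rho(z_t,c)^2.$$

By induction from (14), $\rho(z_T,c)\le\delta\alpha\|c\|/1000$. Then (F4) gives $F(z_T)\le\eta+\alpha\delta\|c\|^2$. This proves (10).

*Conclusion.* We have $\|c\|=\|x\|$ and $\rho(\hat x,x)\le\rho(\hat z,c)$. Combining (9), (10) and $\eta\le50\|\xi\|_1$ gives (1), with constant
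$$\frac{2600}{\alpha\theta^2\tau}=2600\,e^{350k(96k+7)}\le e^{34000k^2}.$$
Theorem 1 is proved. ∎

## 5. An explicit frame of 4d−4 vectors: proof of Theorem 2

From now on, put $n=d-1$. Identify $x$ with the polynomial $p(z)=\sum_{j=0}^nx_jz^j$. Norms of polynomials are norms of their coefficient vectors, so $\|fg\|\le\|f\|_1\|g\|$.

Let $\omega=e^{i\pi/d}$, and let $t_j=j/n$ for $-n<j\le n$. Measure
$$|x_n|^2,\qquad|p(t_j)|^2\quad(\text{all }j),\qquad|p(\omega t_j)|^2\quad(j\ne0).$$
These are $1+2n+(2n-1)=4d-4$ intensities, and the frame vectors have norms in $[1,\sqrt d]$. Up to a diagonal unitary, this is an instance of Kech's frame [K] with $d-2$ coordinate vectors deleted.

Let $\Phi$ be the measurement matrix. Write $y=|\Phi p|^2+\xi$ and $\eta=\|\xi\|_1$.

### Interpolation

Put $p^\sharp(z)=\sum_j\overline{x_j}z^j$ and
$$P(z)=p(z)p^\sharp(z),\qquad Q(z)=p(\omega z)p^\sharp(\omega^{-1}z).$$
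For real $t$, we have $P(t)=|p(t)|^2$ and $Q(t)=|p(\omega t)|^2$. Both polynomials have coefficient $|x_n|^2$ at $z^{2n}$.

Let $\Lambda(z)=\prod_j(z-t_j)$, and let $L_j$ be the Lagrange polynomials for the $2n$ nodes. Then
$$P=|x_n|^2\Lambda+\sum_j|p(t_j)|^2L_j,\qquad Q=|x_n|^2\Lambda+\sum_j|p(\omega t_j)|^2L_j.\tag{16}$$
The measurement at $t_0=0$ is used in both formulas.

We have $\|\Lambda\|_1\le4^n$ and
$$\|L_j\|_1\le\frac{2^{2n-1}n^{2n-1}}{(n-j)!\,(n+j-1)!}\le2^{2n-1}\frac{(2n)^{2n-1}}{(2n-1)!}\le(4e^2)^n\le2^{5n}.$$
Substituting the noisy data in (16) therefore gives polynomials $\tilde P,\tilde Q$ with
$$\|\tilde P-P\|_1,\ \|\tilde Q-Q\|_1\le2^{5n}\eta.\tag{17}$$
For $\deg f\le n$, the identity $f=\sum_jf(t_j)L_j$ and the bound on the row norms of $\Phi$ also give
$$2^{-6n}\|f\|\le\|\Phi f\|\le2^{2n}\|f\|.\tag{18}$$

### A linear equation for the signal

On polynomials $q$ of degree at most $n$, define
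$$(\mathcal Tq)(z)=P(z)q(\omega^2z)-Q(\omega z)q(z)=p^\sharp(z)\big[p(z)q(\omega^2z)-p(\omega^2z)q(z)\big].$$
Clearly $\mathcal Tp=0$.

**Lemma 7.** *If $p\ne0$ and $\deg q\le n$, then*
$$\operatorname{dist}(q,\mathbb Cp)\le2^{16n}\|\mathcal Tq\|/\|p\|^2.$$

*Proof.* By homogeneity, assume $\|p\|=1$. We first find a circle on which $p$ is not too small.

Write $p=a\prod_{i=1}^s(z-w_i)$ with $s\le n$, and put $r_i=|w_i|$. Then $1\le\|p\|_1\le|a|\prod_i(1+r_i)$. On the circle $|z|=R$, both $|p|$ and $|p^\sharp|$ are therefore at least
$$\prod_{i=1}^s\frac{|R-r_i|}{1+r_i}=(1+R)^s\prod_{i=1}^s\Big|\frac R{1+R}-\frac{r_i}{1+r_i}\Big|.$$
As $R$ ranges over $[1/2,1]$, the ratio $R/(1+R)$ covers an interval of length $1/6$. By Chebyshev's theorem, a monic polynomial of degree $s$ has modulus at least $24^{-s}$ somewhere on that interval. Since $1+R\ge3/2$, some $R\in[1/2,1]$ satisfies
$$|p(z)|,\ |p^\sharp(z)|\ge16^{-n}\qquad\text{for all }|z|=R.$$

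Put $z_j=R\omega^{2j}$ for $0\le j\le n$. Since $\deg\mathcal Tq\le3n$, for $j<n$ we have
$$\Big|\frac{q(z_{j+1})}{p(z_{j+1})}-\frac{q(z_j)}{p(z_j)}\Big|=\frac{|(\mathcal Tq)(z_j)|}{|p^\sharp(z_j)p(z_j)p(z_{j+1})|}\le2^{12n}\sqrt{3n+1}\,\|\mathcal Tq\|.$$
Let $\lambda=q(z_0)/p(z_0)$. Telescoping and using $|p(z_j)|\le\sqrt{n+1}$, we obtain
$$|(q-\lambda p)(z_j)|\le n\sqrt{(n+1)(3n+1)}\,2^{12n}\|\mathcal Tq\|\le2^{15n}\|\mathcal Tq\|.$$
The numbers $z_j/R$ are all the $d$-th roots of unity. Discrete Parseval gives
$$R^n\|q-\lambda p\|\le\max_j|(q-\lambda p)(z_j)|.$$
Since $R\ge1/2$, the lemma follows. ∎

### The decoder

Form $\tilde{\mathcal T}$ by replacing $P,Q$ with $\tilde P,\tilde Q$ in the definition of $\mathcal T$. Let $q$ be a unit right singular vector for its least singular value. Output
$$\hat p=\mu q,\qquad\mu=\frac{\sqrt{\|y\|_1}}{\|\Phi q\|}.$$
The matrix of $\tilde{\mathcal T}$ has size $(3d-2)\times d$, so the total cost is $O(d^3)$.

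By (17), $\|\tilde{\mathcal T}-\mathcal T\|\le2\cdot2^{5n}\eta$. Since $\mathcal Tp=0$, minimality of $q$ gives $\|\mathcal Tq\|\le4\cdot2^{5n}\eta$. For unit vectors $u,v$, we have $\rho(u,v)\le\sqrt2\operatorname{dist}(u,\mathbb Cv)$. Lemma 7 thus yields
$$\rho_0:=\rho(q,p/\|p\|)\le6\cdot2^{21n}\eta/\|p\|^2.$$

Next, $\big|\|y\|_1-\|\Phi p\|^2\big|\le\eta$. Together with (18), this gives
$$\begin{aligned}
\big|\mu-\|p\|\big|&\le2^{6n}\Big(\big|\sqrt{\|y\|_1}-\|\Phi p\|\big|+\big|\|\Phi p\|-\|p\|\|\Phi q\|\big|\Big)\\
&\le2^{12n}\eta/\|p\|+2^{8n}\|p\|\rho_0.
\end{aligned}$$
Finally, $\eta\le4n\|\xi\|_\infty$, so
$$\rho(\hat p,p)\le\big|\mu-\|p\|\big|+\|p\|\rho_0\le2^{29n+3}\frac\eta{\|p\|}\le2^{30d}\frac{\|\xi\|_\infty}{\|p\|}.$$
Theorem 2 is proved. ∎

## 6. The Bodmann–Hammen frame is exponentially unstable

Each measurement in [BH2] has the form $|\psi(p)|^2$, where
$$\psi(p)=p(z)-\kappa\,p(e^{2\pi i/d}z),\qquad|z|=1,\quad\kappa\in\{0,1,i\}.$$

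**Proposition 8.** *Suppose that a decoder for this frame satisfies $\rho(\hat p,p)\le C\|\xi\|_\infty/\|p\|$ whenever $p\ne0$ and $\|\xi\|_\infty/\|p\|^2$ is sufficiently small. Then*
$$C\ge\frac{2^{d-1}}{8e^{2\pi}(2d-1)}.$$

*Proof.* Let $u=(1+z)^n$ and $v=(1-z)^n$. These have real coefficients, and
$$\|u\|^2=\|v\|^2=\binom{2n}n\ge\frac{4^n}{2n+1}.$$
If $z,w$ lie on the unit circle and $|z-w|\le2\pi/d$, then
$$|1+z||1-w|\le|1-z^2|+4\pi/d\le2(1+2\pi/d).$$
Hence $|u(z)v(w)|\le e^{2\pi}2^n$, and every measurement functional satisfies $|\psi(u)\psi(v)|\le4e^{2\pi}2^n$.

For $0<s<1$, the intensities of $u+sv$ and $u-sv$ therefore differ by at most $16se^{2\pi}2^n$. The inner product of these two polynomials is $(1-s^2)\|u\|^2>0$, so their $\rho$-distance is $2s\|u\|$.

On the noiseless data of $u-sv$, the decoder must return $u-sv$ up to phase. Regard the same data as noisy data for $u+sv$. For small $s$, this gives
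$$2s\|u\|\le\frac{16Cse^{2\pi}2^n}{\|u+sv\|}.$$
Divide by $s$ and let $s\to0$. ∎
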